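\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\peak}{\mathrm{Peak}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cut}{\mathrm{cut}}

\title{From Average to Peak: Breaking the Factor of Two\\ in Inventory Staggering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the inventory staggering problem, each of $n$ items is replenished with a given period and a given order size, and we choose the offsets of the orders so as to minimize the peak total inventory. Every choice of offsets is a $2$-approximation. Better ratios are known for several structured families of periods, but for general instances no better constant was known and an approximation scheme was not ruled out. We resolve both questions. We first show that independent uniform offsets are a $3/2$-approximation \emph{in expectation}. This guarantee cannot be boosted by evaluating many samples, because the peak of a given schedule turns out to be NP-hard to estimate within $2-\varepsilon$. By treating high and low items separately, we nevertheless obtain a schedule whose \emph{realized} peak is within $3/2+\varepsilon$ of optimal with any prescribed confidence. Finally, we prove that there is no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
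\end{abstract}

\section{Introduction}

Consider a warehouse that stocks $n$ items. A contract with the supplier of item $i$ fixes a delivery of volume $h_i$ every $T_i$ days, and the stock is used up at a constant rate between deliveries. The one decision left to the manager is when each sequence of deliveries starts. If all deliveries ever coincide, the warehouse needs space $\sum_i h_i$, although it holds only half as much on average. The manager would like to offset the deliveries so that the peak is as low as possible.

This is the inventory staggering problem. It appears whenever periodic activities draw on one resource that has to be sized for its busiest moment:
\begin{itemize}
\item \textbf{Storage:} products with different reorder cycles share a facility \cite{Homer,PP,Zoller}.
\item \textbf{Just-in-time assembly:} several vendors deliver to one plant at fixed frequencies \cite{HST}.
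\item \textbf{Working capital:} a firm limits the largest sum ever tied up in stock \cite{GQS}.
\end{itemize}

The problem goes back to Homer \cite{Homer} in 1966 and is strongly NP-hard \cite{GSS}. Since the peak is at least the average, every schedule is a $2$-approximation. The known improvements on this constant require structure in the periods. The strongest are the approximation schemes of Alon and Segev \cite{AS}, which cover polynomially bounded cycle length, constantly many distinct periods, nested periods, and pairwise coprime periods. For arbitrary periods, to our knowledge, everything between an approximation scheme and optimality of the trivial factor $2$ has remained possible. This paper excludes both extremes.

\paragraph{Our Results.}
All four theorems hold both for real and for integer offsets. In Section~\ref{sec:soft}, we show that independent uniform offsets have expected peak at most $\frac32\opt$ (Theorem~\ref{thm:soft}). A warehouse, however, must hold the schedule that was actually drawn. In Section~\ref{sec:hard} we give our main algorithm. For any fixed $\varepsilon,\delta>0$, it runs in polynomial time, and with probability at least $1-\delta$ its schedule has peak at most $(\frac32+\varepsilon)\opt$ (Theorem~\ref{thm:hard}). Section~\ref{sec:general} extends the guarantee in expectation to other inventory profiles.

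In Section~\ref{sec:lower}, we turn to lower bounds. Estimating the peak of a given schedule within $2-\varepsilon$ is NP-hard (Theorem~\ref{thm:eval}), which matches the trivial estimate $\sum_i h_i$. Thus one can find a schedule that beats the factor $2$ even though one cannot evaluate schedules to that accuracy. We then show that finding a $(1+c)$-approximate schedule is NP-hard for some constant $c>0$ (Theorem~\ref{thm:apx}). We do not determine the best constant between $1+c$ and $3/2$.

\emph{Technical Contribution.}
We follow the plan that Eden, Goldner, Kerner and Tsilivis \cite{EGKT} use for budget-feasible procurement. They first solve a relaxed problem, in which the budget holds in expectation, by independent choices for the agents. To control the realized outcome without a large-market assumption, they split the agents into \emph{high} and \emph{low} ones, apply a large-market argument to the low agents, and run a different procedure on the high agents. For us the independent choices are uniform offsets, the large-market argument is concentration, and the high items are few enough to be optimized directly.

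Two further ingredients are needed. First, a schedule may have exponentially many relevant times, so a union bound over times says nothing. We instead note that the space \emph{saved} by a schedule is subadditive in its offsets, which allows an averaging trick from the study of covering radii \cite{GMR}. Second, a buyer can give up on one class of sellers, whereas we must schedule every item, and the two classes may have related periods. Our decoupling lemma (Lemma~\ref{lem:decouple}) shows that, for a suitable threshold, this interaction can be ignored once the low items are random.

\subsection{Related Work}

\paragraph{Inventory Staggering.}
The early papers \cite{Homer,PP,Zoller} study items with a common period. Teo, Ou and Tan \cite{TOT} and Hum, Sharafali and Teo \cite{HST} give bounds and constant-factor guarantees for structured instances. Hochbaum and Rao \cite{HR} give a fully polynomial scheme for integer offsets and constant cycle length. The closest work is that of Alon and Segev \cite{AS}. Besides the schemes listed above, they study how many samples are needed to estimate a peak. They also construct instances in which staggering gains almost nothing on any subset of about $\sqrt n$ items, yet gains a factor of nearly $2$ overall. This is an obstacle to methods that synchronize small groups. Our analysis compares with the optimum on all items at once.

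\paragraph{Warehouse Lot Scheduling.}
In a related model, order sizes are decision variables and the goal is to minimize cost under a given capacity. Segev \cite{Segev} recently improved the factor $2$ of \cite{Anily,GQS} for that model to $2-\frac{17}{5000}+\varepsilon$. His policies change the order sizes and intervals, which staggering does not allow.

\paragraph{From Soft to Hard Constraints.}
Balkanski and Hartline \cite{BH} convert prices that respect a budget in expectation into mechanisms that always respect it, provided that all prices are small. The high/low split of \cite{EGKT} removes that proviso. We borrow this design, and our proofs do not invoke their theorems.

\paragraph{Covering Radius.}
Maximizing the saved space amounts to finding a point of a torus that is far from a subgroup, in an asymmetric distance. Guruswami, Micciancio and Regev \cite{GMR} observed that a random point is at least half the covering radius away from a lattice with probability at least $1/2$. The proof of Theorem~\ref{thm:soft} adapts their argument. Hardness of the covering radius of codes is due to McLoughlin \cite{McL} and, for approximation, to \cite{GMR}. We need a sparse search version, which we prove directly. Eisenbrand and Rothvo\ss{} \cite{ER} prove hardness for one-sided Diophantine approximation, a relative of peak evaluation.

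\section{Model and Preliminaries}

Item $i\in[n]$ has an integer period $T_i\ge1$ and a rational height $h_i>0$, both given in binary. Let $h=\sum_i h_i$. Times and offsets lie in $\TT$, where $\TT=\R$ in the continuous model and $\TT=\Z$ in the discrete model. We write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to the nearest integer. We use repeatedly that
\begin{equation}\label{eq:frac}
\{x+y\}\le\{x\}+\{y\},\qquad\text{and hence}\qquad \{x+y\}\le\{x\}+y\ \text{ for } y\ge0 .
\end{equation}
Under a schedule $\tau\in\TT^n$, item $i$ is delivered at the times $\tau_i+T_i\Z$, and its inventory at time $t$ is $h_i(1-\{(t-\tau_i)/T_i\})$. Only $\tau_i \bmod T_i$ matters.

\begin{definition}[Saving]
For $S\subseteq[n]$, let
\[
D_S(\tau,t)=\sum_{i\in S}h_i\Big\{\frac{t-\tau_i}{T_i}\Big\},\qquad
D_S(\tau)=\min_{t\in\TT}D_S(\tau,t),\qquad
D_S^*=\sup_{\tau}D_S(\tau).
\]
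We omit the subscript when $S=[n]$.
\end{definition}

The function $D_S(\tau,\cdot)$ is periodic and increases between deliveries, so its minimum is attained at a delivery time.

\begin{definition}[Peak]
The peak of $\tau$ is $\peak(\tau)=h-D(\tau)$, and $\opt=h-D^*$. A schedule is an $\alpha$-approximation if $\peak(\tau)\le\alpha\cdot\opt$.
\end{definition}

Over a full cycle, $D(\tau,t)$ has average at most $h/2$. This gives the classical lower bound.

\begin{observation}[Average-space bound]\label{obs:avg}
$\opt\ge h/2$.
\end{observation}

Next, \eqref{eq:frac} shows that delaying deliveries slightly costs little.

\begin{observation}\label{obs:round}
If $0\le\tau_i-\sigma_i\le\eta T_i$ for all $i\in S$, then $D_S(\tau)\ge D_S(\sigma)-\eta h$.
\end{observation}

We call a random schedule \emph{uniform} if its offsets are independent and $\tau_i$ is uniform on $\TT\cap[0,T_i)$. To analyze such schedules we use the bounded differences inequality and the standard bound on a minimum of sub-Gaussian variables.

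\begin{lemma}[{\cite{McD}; \cite[Sections 2.5 and 6.1]{BLM}}]\label{lem:mcd}
Let $Z$ be a function of independent random variables that changes by at most $h_i$ when the $i$th variable changes, and let $\nu=\sum_i h_i^2$. Then $\Pr[Z\le\E Z-\lambda]\le e^{-2\lambda^2/\nu}$ for all $\lambda>0$. If $Z_1,\dots,Z_N$ are such functions with a common mean $z$, then $\E\min_j Z_j\ge z-\sqrt{\nu\ln N/2}$.
\end{lemma}

\section{Staggering with Arbitrary Periods and Generalizations}

Throughout this section we scale the heights so that $h=1$. We first bound the expected peak, and then use that bound as the benchmark for an algorithm that controls the realized peak.

\subsection{A Guarantee in Expectation}\label{sec:soft}

If one schedule nearly fills the warehouse at time $t$ and another does so at time $s$, then their sum nearly fills it at time $t+s$.

\begin{lemma}\label{lem:subadd}
For all schedules $\tau$ and $\sigma$, we have $D(\tau+\sigma)\le D(\tau)+D(\sigma)$.
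\end{lemma}
\begin{proof}
By \eqref{eq:frac}, $D(\tau+\sigma,t+s)\le D(\tau,t)+D(\sigma,s)$ for all $t,s\in\TT$. Minimize over $t$ and $s$.
\end{proof}

\begin{theorem}\label{thm:soft}
A uniform schedule $\sigma$ satisfies $\E D(\sigma)\ge D^*/2$. Consequently,
\[
\E\,\peak(\sigma)\le\frac{1+\opt}{2}\le\frac32\opt .
\]
\end{theorem}
\begin{proof}
Fix any schedule $\tau$. Modulo the periods, $\tau-\sigma$ is also uniform. Lemma~\ref{lem:subadd} gives
\[
D(\tau)\le\E D(\sigma)+\E D(\tau-\sigma)=2\,\E D(\sigma).
\]
Taking the supremum over $\tau$ proves the first claim. Hence $\E\,\peak(\sigma)\le1-D^*/2=(1+\opt)/2$, and $1\le2\,\opt$ by Observation~\ref{obs:avg}.
\end{proof}

\subsection{A Guarantee for the Realized Schedule}\label{sec:hard}

A uniform schedule does not achieve arbitrary confidence. Take ten items of height $1/10$ and period $10$. Even spacing has peak $0.55$. With a fixed positive probability all offsets fall in $[0,1)$, and then the peak is at least $0.9>1.6\cdot0.55$. The usual remedy is to draw many schedules and keep the best, but we will see in Theorem~\ref{thm:eval} that peaks are hard to estimate.

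The fluctuation in this example comes from items that are individually large. We therefore schedule the high items deterministically, as though the low items did not exist, and randomize only the low items. The threshold is chosen so that each low item is small even when multiplied by the \emph{number} of high items.

\begin{algorithm}[htbp]
\caption{High/Low Staggering with parameters $\varepsilon,\delta\in(0,1)$}\label{alg}
\begin{algorithmic}[1]
\STATE Let $m=\lceil10/\varepsilon\rceil$ and $b=\lceil\log_2(1/\delta)\rceil$. Sort so that $h_1\ge\dots\ge h_n$, and set $h_{n+1}=0$.
\STATE Let $k\ge0$ be the smallest integer with $h_{k+1}(km+b)\le1/m^2$.
\STATE Let $H=\{1,\dots,k\}$ and $L=\{k+1,\dots,n\}$.
\STATE Choose $(\tau_i)_{i\in H}$ with $D_H(\tau)\ge D_H^*-1/m$, using Lemma~\ref{lem:high}.
\STATE Draw $(\tau_i)_{i\in L}$ independently and uniformly, and return $\tau$.
\end{algorithmic}
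\end{algorithm}

We begin with the high items. An approximation scheme for constantly many items already follows from \cite{AS}. We include a short proof of the form that we use.

\begin{lemma}\label{lem:high}
We have $k\le b\,e^{m^3}$. Line 4 can be carried out in time $(mk+2)^{O(k)}$ times a polynomial in the input length.
\end{lemma}
\begin{proof}
For $0\le j<k$, minimality of $k$ gives $h_{j+1}>1/(m^2(jm+b))$. Therefore
\[
1\ge\sum_{j=0}^{k-1}h_{j+1}\ge\frac1{m^2}\int_0^k\frac{dx}{xm+b}=\frac1{m^3}\ln\Big(1+\frac{km}{b}\Big),
\]
which bounds $k$.

For item $i$, consider the offsets $jT_i/m$ for $0\le j\le m$, rounded down to integers in the discrete model. For every $\sigma_i\in\TT\cap[0,T_i)$, one of them lies in $[\sigma_i,\sigma_i+T_i/m]$. By Observation~\ref{obs:round}, the best of the $(m+1)^k$ combinations has saving at least $D_H^*-1/m$.

To evaluate a combination $\tau$, minimize $\sum_{i\in H}h_i\big((t-\tau_i)/T_i-z_i\big)$ subject to $z_i\le(t-\tau_i)/T_i$, where $mt$ and the $z_i$ are integers. All delivery times are multiples of $1/m$, so the optimum is $D_H(\tau)$. An integer program with $k+1$ variables can be solved in time $(k+1)^{O(k)}$ times a polynomial in its length \cite{Kannan}.
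\end{proof}

We next consider the low items. Let $\mu=\E D_L(\sigma)$ for a uniform $\sigma$, and let $\nu=\sum_{i\in L}h_i^2$. Since $\nu\le h_{k+1}$, Line 2 ensures that
\begin{equation}\label{eq:small}
\nu\,(km+b)\le1/m^2 .
\end{equation}
The following lemma says that the two classes, scheduled separately, save almost as much as a uniform schedule saves on all items together. The reason is that the high items have only about $m^k$ distinguishable positions. By symmetry and concentration, the low items come close to their own peak in each of them.

\begin{lemma}[Decoupling]\label{lem:decouple}
A uniform schedule $\sigma$ satisfies $\E D(\sigma)\le D_H^*+\mu+3/m$.
\end{lemma}
\begin{proof}
Define
\[
B=\{s\in\TT:\ \|s/T_i\|\le1/m\text{ for all }i\in H\},\qquad
Z(u)=\inf_{s\in B}D_L(\sigma,u+s)\quad(u\in\TT).
\]
Subtracting $u$ from every low offset preserves their joint distribution modulo the periods. Hence all the variables $Z(u)$ have the same mean, which we call $z$. Changing one low offset $\sigma_i$ changes $Z(u)$ by at most $h_i$.

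We first compare $z$ with $\mu$. Partition $\TT$ according to the vector $(\lfloor m\{t/T_i\}\rfloor)_{i\in H}$, and pick representatives $u_1,\dots,u_N$ of the $N\le m^k$ nonempty classes. The class of $u_j$ is contained in $u_j+B$, so $D_L(\sigma)=\min_jZ(u_j)$. By Lemma~\ref{lem:mcd} and \eqref{eq:small},
\begin{equation}\label{eq:zmu}
\mu\ge z-\sqrt{\nu k\ln m/2}\ge z-1/m .
\end{equation}

Now condition on the high offsets. For $i\in H$, let $r_i$ be the largest element of $\TT$ that is at most $T_i/m$, and let $\sigma_i'=\sigma_i+r_i$. Let $t_0$ minimize $D_H(\sigma',\cdot)$; it depends only on the high offsets. Every $s\in B$ is congruent modulo $T_i$ to some $e_i\in\TT$ with $|e_i|\le r_i$. Thus
\[
\frac{t_0+s-\sigma_i}{T_i}\equiv\frac{t_0-\sigma_i'}{T_i}+\frac{r_i+e_i}{T_i}\pmod 1,
\qquad 0\le\frac{r_i+e_i}{T_i}\le\frac2m .
\]
By \eqref{eq:frac}, $D_H(\sigma,t_0+s)\le D_H(\sigma')+2/m\le D_H^*+2/m$ for every $s\in B$. It follows that
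\[
D(\sigma)\le D_H^*+2/m+Z(t_0).
\]
The conditional mean of $Z(t_0)$ is $z$, and \eqref{eq:zmu} completes the proof.
\end{proof}

\begin{theorem}\label{thm:hard}
With probability at least $1-\delta$, Algorithm~\ref{alg} returns a $(\frac32+\varepsilon)$-approximation. Its running time is a function of $\varepsilon$ and $\delta$ times a fixed polynomial in the input length.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:high} gives the running time. By Lemma~\ref{lem:mcd} and \eqref{eq:small}, $D_L(\tau)\ge\mu-1/m$ except with probability at most $e^{-2b}\le\delta$. In that case,
\[
D(\tau)\ \ge\ D_H(\tau)+D_L(\tau)\ \ge\ D_H^*+\mu-\frac2m\ \ge\ \frac{D^*}{2}-\frac5m .
\]
The first inequality holds because the minimum of a sum is at least the sum of the minima. The last combines Lemma~\ref{lem:decouple} with Theorem~\ref{thm:soft}. Using $\opt\ge1/2$, we conclude that
\[
\peak(\tau)\le\frac{1+\opt}{2}+\frac5m\le\Big(\frac32+\frac{10}{m}\Big)\opt\le\Big(\frac32+\varepsilon\Big)\opt. \qedhere
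\]
\end{proof}

\subsection{Other Inventory Profiles}\label{sec:general}

In the continuous model, suppose that item $i$ has inventory $h_i\big(1-g_i(\{(t-\tau_i)/T_i\})\big)$, where $g_i:[0,1]\to[0,1]$ is concave and $g_i(0)=0$. Every such function $g$ satisfies $g(\{x+y\})\le g(x)+g(y)$ for $x,y\in[0,1)$. For $x+y<1$ this is the usual subadditivity of a concave function. Otherwise, let $z=x+y-1$. Concavity on $[z,1]$ gives $g(x)\ge\frac{1-x}{1-z}g(z)$ and $g(y)\ge\frac{1-y}{1-z}g(z)$, and the two coefficients sum to $1$.

Lemma~\ref{lem:subadd} therefore still holds, and a uniform schedule has expected peak at most $(1+\opt)/2$. When stock is produced at a finite rate, each $g_i$ is a tent of mean $1/2$, so the ratio is again $3/2$. For this class the analysis is tight. Two identical items with $g(x)=2\|x\|$ have $\opt=1/2$, while a uniform schedule has expected peak $3/4$.

\section{Inapproximability}\label{sec:lower}

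Both of our reductions let the single time variable play the role of many independent variables, one for each of its digits in a large base.

\subsection{From One Clock to Many}

A \emph{torus instance} consists of heights $h_i$ and nonzero vectors $a_i\in\Z_{\ge0}^d$. For a vector of phases $\phi\in\R^n$, define
\[
\Delta(\phi)=\inf_{\theta\in\R^d}\ \sum_i h_i\{a_i\cdot\theta-\phi_i\}.
\]
We call the $i$th summand the \emph{contribution} of item $i$ at $\theta$.

\begin{lemma}\label{lem:embed}
Given a torus instance with $\|a_i\|_1\le s$ for all $i$, and an integer $M\ge2$, one can compute in polynomial time periods $T_i$, all divisible by $M$, for which the following hold in both models.
\begin{enumerate}
\item[(a)] For every schedule $\tau$, the phases $\phi_i=\tau_i/T_i$ satisfy $\Delta(\phi)\le D(\tau)\le\Delta(\phi)+2sh/M$.
\item[(b)] $D^*\ge\sup_\phi\Delta(\phi)-h/M$.
\end{enumerate}
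\end{lemma}
\begin{proof}
Let $f_i=\sum_{v=1}^d a_{iv}M^v$, $\Lambda=M^{d+1}\prod_if_i$ and $T_i=\Lambda/f_i$. Put $\theta_v(t)=tM^v/\Lambda$. Then $t/T_i=a_i\cdot\theta(t)$, which gives the first inequality in (a).

For the second, fix $\theta$. Choose digits $x_v\in\{0,\dots,M-1\}$ with $\{x_v/M-\theta_v\}\le1/M$, and consider the integer time $t=\Lambda\sum_u x_uM^{-u-1}$. In $\theta_v(t)=\sum_ux_uM^{v-u-1}$, the terms with $u<v$ are integers, and those with $u>v$ sum to a number in $[0,1/M]$. Hence $\{\theta_v(t)-\theta_v\}\le2/M$ for all $v$. By \eqref{eq:frac}, replacing $\theta$ with $\theta(t)$ raises the contribution of item $i$ by at most $2sh_i/M$.

For (b), round each phase up to a multiple of $1/M$. By \eqref{eq:frac} this lowers $\Delta$ by at most $h/M$. The rounded phases come from integer offsets, so (a) applies.
\end{proof}

\subsection{Evaluating a Schedule}

We use H\aa stad's theorem \cite{Hastad} in the following form. Fix a prime $p$ and $\zeta>0$. Given a list of equations $x_u+x_v+x_w=b$ over $\Z_p$, it is NP-hard to distinguish the case that some assignment satisfies a $1-\zeta$ fraction of them from the case that none satisfies more than a $1/p+\zeta$ fraction.

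We create one item for every multiple of every equation. A satisfied equation makes all its items full at once. For an equation that is far from satisfied, their positions spread around the circle.

\begin{theorem}\label{thm:eval}
For every $\varepsilon\in(0,1/4)$, given an instance with $h=1$ and an integer schedule $\tau$, it is NP-hard to distinguish $\peak(\tau)\ge1-\varepsilon$ from $\peak(\tau)\le\frac12+\varepsilon$.
\end{theorem}
\begin{proof}
Let $\eta=\varepsilon/3$. There is a real trigonometric polynomial $\sum_{|q|\le K}c_qe^{2\pi\mathrm{i}qy}$ that is at least $1-\{y\}$ everywhere and has $c_0\le\frac12+\eta$. To obtain one, take a continuous periodic majorant of mean close to $1/2$, approximate it uniformly, and add a small constant. Let $C=\sum_{q\ne0}|c_q|$ and $R=\lceil C/(2\eta)\rceil+3$. Fix a prime $p>\max(3,K)$ such that
\begin{equation}\label{eq:p}
\frac2p<\frac{\eta}{K(2R+1)} .
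\end{equation}
Define $\psi(y)=\frac1p\sum_{r=1}^p(1-\{ry\})$. Since $|\sum_{r=1}^pe^{2\pi\mathrm{i}qry}|\le1/(2\|qy\|)$,
\begin{equation}\label{eq:psi}
\psi(y)>\tfrac12+2\eta\quad\Longrightarrow\quad\|qy\|<\frac{C}{2\eta p}\ \text{ for some }1\le q\le K .
\end{equation}

Take a system of $N$ equations over $\Z_p$, with $\zeta=1/p$. For each equation $x_u+x_v+x_w=b$ and each $r\in[p]$, create an item with height $1/(pN)$, vector $r(\mathbf e_u+\mathbf e_v+\mathbf e_w)$ and phase $rb/p$. Apply Lemma~\ref{lem:embed} with $s=3p$ and with $M\ge6p/\eta$ a multiple of $p$. The offsets $\tau_i=\phi_iT_i$ are then integers.

If $x$ satisfies a $1-1/p$ fraction of the equations, then $\theta=x/p$ shows that $\Delta(\phi)\le1/p\le\eta$. Hence $\peak(\tau)\ge1-2\eta$.

Conversely, suppose that $\peak(\tau)>\frac12+3\eta$. Since $\Delta(\phi)\le D(\tau)$, there is a $\theta$ for which the average of $\psi(\theta_u+\theta_v+\theta_w-b/p)$ over the equations exceeds $\frac12+3\eta$. As $\psi\le1$, at least an $\eta$ fraction of the equations satisfy the premise of \eqref{eq:psi}, and at least an $\eta/K$ fraction satisfy its conclusion with the same $q$. Put $j_v=\lfloor pq\theta_v\rfloor$. For each of these equations, $j_u+j_v+j_w-qb$ is congruent modulo $p$ to an integer in $[-R,R]$. Let $\rho$ be the most common such integer. The assignment $x_v=q^{-1}(j_v-3^{-1}\rho)\bmod p$ satisfies at least an $\eta/(K(2R+1))$ fraction of all equations. By \eqref{eq:p}, this is more than $1/p+\zeta$.
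\end{proof}

\subsection{Finding a Near-Optimal Schedule}

Theorem~\ref{thm:eval} does not rule out an approximation scheme, since an algorithm need not know the value of its output. For that purpose we must decode the solution of a hard problem from the offsets themselves.

We pass through a problem about binary codes. Given rows $a_j\in\{0,1\}^d$, weights $w_j>0$ and a binary vector $y$, let
\[
\dist(y)=\min_{x\in\{0,1\}^d}\sum_jw_j\,\mathbf 1[a_j\cdot x\not\equiv y_j \bmod 2].
\]
For a $2$-coloring $\chi$ of the vertices of a graph, let $\cut(\chi)$ be the number of bichromatic edges. The next lemma is proved in Appendix~\ref{app:code}.

\begin{lemma}\label{lem:code}
Given a $3$-regular graph with $N$ vertices, one can construct in polynomial time rows with $2$ or $8$ ones each, together using every coordinate, and weights of total $w=237N$, such that:
\begin{enumerate}
\item[(a)] for every $\chi$ there is a $y$ with $\dist(y)\ge21N+\cut(\chi)$;
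\item[(b)] from every $y$ one can compute in polynomial time a $\chi$ with $\dist(y)\le21N+\cut(\chi)$.
\end{enumerate}
\end{lemma}

We turn these rows into a torus instance, using a rational parameter $\kappa\in(0,1/2)$. Row $j$ becomes a \emph{row item} with vector $a_j$ and height $w_j$. Coordinate $v$ gets two \emph{anchor items}, each with vector $\mathbf e_v$ and height $W_v=\kappa^{-1}\sum_jw_ja_{jv}$. When the two anchors are half a cycle apart, they make $\theta_v$ behave like a bit. The total height is $h\le(1+16/\kappa)w$. Let $A=\frac12\sum_vW_v+\frac12w$.

\begin{lemma}\label{lem:anchor}
In this torus instance:
\begin{enumerate}
\item[(a)] for every $y$ there are phases $\phi$ with $\Delta(\phi)\ge A+\frac12\dist(y)-\kappa w$;
\item[(b)] from any rational $\phi$ one can compute in polynomial time a $y$ with $\Delta(\phi)\le A+\frac12\dist(y)+8\kappa w$.
\end{enumerate}
\end{lemma}
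\begin{proof}
Write $\mathrm{err}_j(x)=\mathbf 1[a_j\cdot x\not\equiv y_j\bmod 2]$.

(a) Give each pair of anchors the phases $0$ and $1/2$, and give row item $j$ the phase $y_j/2+1/2+\kappa$. Modulo $1$, any $\theta$ can be written as $x/2+\xi$ with $x\in\{0,1\}^d$ and $\xi\in[0,1/2)^d$. The anchors of $v$ then contribute $W_v(\frac12+2\xi_v)$.

At $\xi=0$, row item $j$ contributes $w_j(\frac12-\kappa+\frac12\mathrm{err}_j(x))$. If $a_j\cdot\xi<\kappa$, its fractional part does not wrap around, so it contributes at least this much. Otherwise its contribution drops by at most $w_j\le w_j(a_j\cdot\xi)/\kappa$. The total drop is thus at most $\sum_vW_v\xi_v$, which the anchors make up for. The sum of all contributions is at least $A-\kappa w+\frac12\sum_jw_j\mathrm{err}_j(x)$, as required.

(b) Modulo $1$, the phases of the two anchors of $v$ can be written, in some order, as $\alpha_v$ and $\alpha_v+\frac12+\beta_v$ with $\beta_v\in[0,\frac12]$. The two anchors contribute $W_v(\frac12-\beta_v)$ at $\theta_v=\alpha_v$, and at most $W_v(\frac12+\beta_v)$ at $\theta_v=\alpha_v+\frac12+\beta_v$. Let $\gamma_j=a_j\cdot\alpha-\phi_j$, and let $y_j$ be the bit with $\{y_j/2+\gamma_j\}<\frac12$.

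Call $v$ \emph{good} if $\beta_v\le\kappa$ and \emph{bad} otherwise. For $x\in\{0,1\}^d$, define $\theta^x$ by $\theta^x_v=\alpha_v+x_v(\frac12+\beta_v)$ for good $v$, and $\theta^x_v=\alpha_v$ for bad $v$. Take an $x$ that attains $\dist(y)$, and let $\bar x$ be its complement. Every row has an even number of ones, so $\mathrm{err}_j(\bar x)=\mathrm{err}_j(x)$. We average the contributions at $\theta^x$ and $\theta^{\bar x}$.
\begin{itemize}
\item The anchors of a good $v$ contribute at most $W_v/2$ on average.
\item The anchors of a bad $v$ contribute at most $W_v/2-\kappa W_v$. The row items that involve $v$ have total height $\kappa W_v$, so together with these anchors they contribute at most $W_v/2$.
\item By \eqref{eq:frac}, a row item that involves only good coordinates contributes at most
\[
w_j\big(\{a_j\cdot x/2+\gamma_j\}+8\kappa\big)\le w_j\big(\tfrac12+\tfrac12\mathrm{err}_j(x)+8\kappa\big)
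\]
at either point.
\end{itemize}
Summing these bounds proves (b).
\end{proof}

\begin{theorem}\label{thm:apx}
There is a constant $c>0$ such that, in either model, no polynomial-time algorithm finds a $(1+c)$-approximate schedule unless $\mathrm P=\mathrm{NP}$. No randomized polynomial-time algorithm does so with probability $2/3$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}
\begin{proof}
For some constant $c_0>0$, it is NP-hard to approximate the maximum cut of a $3$-regular graph within $1-c_0$ \cite{BK}. Given such a graph, with maximum cut $\cut^*$, build the torus instance above and apply Lemma~\ref{lem:embed} with $s=8$.

Let $\tau$ be a $(1+c)$-approximate schedule. Since $\opt\le h$, we have $D(\tau)\ge D^*-ch$. From its phases $\phi$, compute $y$ by Lemma~\ref{lem:anchor}(b) and then $\chi$ by Lemma~\ref{lem:code}(b). Then
\begin{align*}
A+\frac{21N+\cut(\chi)}{2}+8\kappa w
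&\ \ge\ \Delta(\phi)\ \ge\ D^*-ch-\frac{16h}{M}\\
&\ \ge\ A+\frac{21N+\cut^*}{2}-\kappa w-ch-\frac{17h}{M}.
\end{align*}
The second inequality uses Lemma~\ref{lem:embed}(a). The third uses Lemmas~\ref{lem:embed}(b), \ref{lem:anchor}(a) and~\ref{lem:code}(a). A maximum cut contains at least half of the $3N/2$ edges, so $w=237N\le316\,\cut^*$. Therefore
\[
\cut^*-\cut(\chi)\le316\Big(18\kappa+\Big(2c+\frac{34}{M}\Big)\Big(1+\frac{16}{\kappa}\Big)\Big)\cut^* .
\]
Choosing first $\kappa$, and then $c$ and $1/M$, to be small enough constants makes the right-hand side at most $c_0\,\cut^*$.
\end{proof}

\section{Discussion}

For arbitrary periods, the best ratio achievable in randomized polynomial time lies strictly between $1$ and $2$, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Its exact value remains open. The example in Section~\ref{sec:general} shows that a better analysis of uniform offsets would have to use more about the sawtooth than its subadditivity and its mean.

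A second question is whether a deterministic algorithm can beat $2$. Our guarantee holds with probability $1-\delta$, and the running time grows quickly with $1/\varepsilon$. Removing the randomness means constructing a point far from a given subgroup, a task that resembles the remote point problem for linear codes \cite{APY}.

Finally, our reductions use periods of polynomial bit length but exponential value. It would be interesting to know whether an approximation scheme exists when each period is polynomially bounded and their least common multiple is not.

\appendix
\section{Deferred Proof from Section~\ref{sec:lower}}\label{app:code}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Orient the edges arbitrarily. The ground set $U$ has two \emph{vertex elements} $(v,0),(v,1)$ for each vertex and two \emph{edge elements} $(e,0),(e,1)$ for each edge. There are $2N$ of the former and $3N$ of the latter. For an edge $e$ from $u$ to $v$ and a bit $r$, call $(e,r)$ a neighbor of $(u,r)$ and of $(v,1-r)$. Each vertex element has three neighbors. We allow the following subsets of $U$:
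\begin{itemize}
\item every \emph{singleton}, at cost $6$;
\item every \emph{pair} $\{(v,0),(v,1)\}$, at cost $3$;
\item every \emph{star}, consisting of a vertex element (its center) and a nonempty set $J$ of its neighbors, at cost $6+5|J|$.
\end{itemize}
These costs sum to $30N+3N+204N=237N$. For $Y\subseteq U$, let $\mathrm{cost}(Y)$ be the least total cost of a family of allowed sets whose symmetric difference is $Y$.

\emph{The rows.} Call pairs and stars \emph{compound}. Every element lies in exactly $8$ compound sets: a vertex element in one pair and seven stars, and an edge element in four stars for each of two centers. Introduce a coordinate $x_S$ for each compound set $S$, and one more coordinate $x_0$. For each compound $S$, create the row $x_S+x_0$, weighted by the cost of $S$. For each $\omega\in U$, create the row $\sum_{S\ni\omega}x_S$, with weight $6$.

Given $y$, work modulo $2$ and substitute $z_S=x_S+x_0+y_S$. Let $Y$ be the set of $\omega$ with $y_\omega+\sum_{S\ni\omega}y_S=1$. Row $S$ is violated exactly when $z_S=1$. Because $8$ is even, row $\omega$ is violated exactly when $\sum_{S\ni\omega}z_S\ne\mathbf 1[\omega\in Y]$. So the possible sets of violated rows are exactly the families with symmetric difference $Y$, and $\dist(y)=\mathrm{cost}(Y)$. Every $Y\subseteq U$ arises from some $y$.

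Given a coloring $\chi$, call an edge element \emph{exposed} if it is a neighbor of some $(v,\chi(v))$. A monochromatic edge has two exposed elements and a bichromatic edge has one. Hence exactly $\cut(\chi)$ edge elements are unexposed.

\emph{Part (a).} Let $Y$ consist of all edge elements and all elements $(v,\chi(v))$. Take any family with symmetric difference $Y$. Split the cost of each star by charging $6$ to its vertex and $5$ to each of its edge elements. Charge each pair or singleton to its vertex or edge element.

Every vertex is charged at least $6$, since some set of the family contains exactly one of its two elements. Call $v$ \emph{deviant} if the family has a star centered at $(v,1-\chi(v))$. That element is not in $Y$, so a second set must contain it, and $v$ is charged at least $9$. Every edge element is charged at least $5$. An unexposed one is charged at least $6$, unless it is a neighbor of $(v,1-\chi(v))$ for a deviant $v$. Each deviant vertex accounts for at most three such exceptions. The total cost is therefore at least $6N+5\cdot3N+\cut(\chi)$.

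\emph{Part (b).} Given $Y$, call $v$ \emph{proper} if exactly one of its two elements lies in $Y$, and in that case let $(v,\chi(v))$ be this element. Color the other vertices arbitrarily. Assign each exposed edge element of $Y$ to one vertex that exposes it, and let $n_v\le3$ be the number assigned to $v$.

For a proper $v$, one star or singleton covers $(v,\chi(v))$ and the assigned elements at cost $6+5n_v$. For any other $v$, use the pair if both of its elements lie in $Y$, and use singletons for the assigned elements. This costs at most $3+6n_v\le6+5n_v$. Cover the unexposed edge elements of $Y$ by singletons. These sets partition $Y$, so
\[
\mathrm{cost}(Y)\le6N+5\big(3N-\cut(\chi)\big)+6\,\cut(\chi)=21N+\cut(\chi).\qedhere
\]
\end{proof}

\end{document}
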